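\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The number of determinants in a general form]
{The Number of Determinants Needed to Express a General Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s(A)$ be the least number of determinants, with a given $k\times k$ degree matrix $A$, whose sum is a general form in $n\geq4$ variables. Chiantini and Geramita proved that $s(A)\leq k^{n-3}$, and they conjectured the exact value for linear matrices in four variables, which is about $k/12$. We prove their conjecture for every $k$.

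For all $n$ and $A$, we show that $s(A)$ exceeds the value given by counting parameters by a factor which is bounded in terms of $n$, and which tends to $1$ when the entries of $A$ are small compared with its trace. When the entries are positive and $k$ is large with respect to them, the count is exact, and all the secant varieties of the variety of determinants have the expected dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a $k\times k$ matrix $A=(a_{ij})$ of non-negative integers which is \emph{homogeneous}, meaning that $a_{ij}+a_{lm}=a_{im}+a_{lj}$ for all indices. A matrix of forms in $n$ variables, whose $(i,j)$ entry has degree $a_{ij}$, has a determinant of degree $d=\tr A$. Our subject is the least number $s(A)$ of such determinants that add up to a general form of degree $d$.

For $n\leq3$ one determinant is enough, by results of Dickson \cite{D21} and of Chiantini and Migliore \cite{CM12}. For $n\geq4$, Chiantini and Geramita \cite{CG15} proved that $s(A)\leq k^{n-3}$, and that equality holds when all the entries of $A$ are equal and very large. For other matrices their bound lies well above the following count.

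\begin{ex}\label{count}
Let $r_d=\binom{d+n-1}{n-1}$, and let $V(A)\subset\PP^{r_d-1}$ be the closure of the set of determinants with degree matrix $A$. If $N=\dim V(A)+1$, then
$$s(A)\geq \lceil r_d/N\rceil .$$
Equality holds if $V(A)$ is \emph{not defective}, i.e. if the cone over its $s$-th secant variety has dimension $\min\{sN,r_d\}$ for every $s$.

For matrices of linear forms $N=(n-2)k^2+2$, by \cite{RV16}. For surfaces with other degree matrices see \cite{LLV23}; Proposition \ref{limit} below gives $N$ in general. In particular, for linear matrices in four variables,
\begin{equation}\label{ratio}
\frac{r_d}{N}=\frac{\binom{k+3}3}{2k^2+2}=\frac{k+6}{12}+\frac{10k}{12k^2+12}.
\end{equation}
\end{ex}

It is conjectured in \cite[\S3]{CG15} that the ceiling of \eqref{ratio} is the true value, and it is asked there which varieties $V(A)$ are defective. The only later progress that we know comes from a theorem of Blomenhofer and Casarotti on invariant varieties \cite{BC23} (see also \cite{N17,BC25}). It gives $s(A)\leq r_d/N+N$. This is asymptotically optimal for $n\geq6$ and bounded entries, but it leaves about $N$ possible values for $s(A)$, and in four variables it does not improve on \cite{CG15}. We prove:

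\begin{mainthm}
For each $n\geq4$ there is a constant $c_n$ with the following properties. Let $A$ be a homogeneous $k\times k$ matrix of non-negative integers, with trace $d\geq1$ and largest entry $a$.
\begin{enumerate}
\item If $n=4$ and all the entries of $A$ are $1$, then for every $k$
$$s(A)=\Big\lceil \tbinom{k+3}3\big/(2k^2+2)\Big\rceil .$$
\item For every $A$,
$$\frac{r_d}N\leq s(A)\leq\Big(1+c_n\,(a/d)^{2/9}\Big)\frac{r_d}{N}.$$
\item Assume that the entries of $A$ are positive and $k\geq4$. If $k\geq c_n\,a^{n+10}$, or if $r_d\geq N(N+1)(N+2)$, then $V(A)$ is not defective. In particular $s(A)=\lceil r_d/N\rceil$.
\end{enumerate}
\end{mainthm}

Part (1) is the conjecture of \cite{CG15}. For more variables we obtain:

\begin{cor}\label{linear}
For all but finitely many pairs $(n,k)$ with $n,k\geq4$, the variety of determinants of $k\times k$ linear matrices in $n$ variables is not defective, and
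$$s(A)=\Big\lceil \tbinom{k+n-1}{n-1}\big/\big((n-2)k^2+2\big)\Big\rceil .$$
\end{cor}

Part (1) is proved in \S\S1--2 by restricting to a quadric, in the spirit of the Horace method \cite{H85}. The key fact is that the trace of a degenerate tangent space on the quadric is transversal to any given subspace. The induction has step $12$; inductions of this kind appear in \cite{BO08}. No computer calculation is used.

Parts (2) and (3) are proved in \S\S3--4. We degenerate a tangent space to a space of forms of small multiplicity at a point, and we estimate sums of translates of such spaces. The degeneration leaves $\binom{k-2}2$ vectors free to move in independent pencils. By Rado's theorem, these vectors absorb the error in the estimate. The cases that remain open are listed in \S5.

\section*{Preliminaries}

Put $R=\CC[x_0,\dots,x_{n-1}]$ and $r_e=\dim R_e$. For a matrix of forms $M$ with degree matrix $A$, let $T(M)\subset R_d$ be the image of the differential of $\det$ at $M$. It is the degree $d$ part of the ideal of submaximal minors of $M$. By Terracini's Lemma, the cone over the $s$-th secant variety of $V(A)$ has dimension
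$$\max\,\dim\big(T(M_1)+\dots+T(M_s)\big).$$

Given a family $M_\epsilon$, a \emph{limit vector} is a limit, as $\epsilon\to0$, of vectors of $T(M_\epsilon)$. A \emph{limit space} is a space spanned by limit vectors of one family.

\begin{rem}\label{semi}
The group $GL_n$ permutes the limit spaces. By semicontinuity, the dimension of a sum of $s$ limit spaces is a lower bound for the maximum above.
\end{rem}

We will use two combinatorial theorems.

\emph{Gottlieb's theorem} \cite{G66}. Let $g\leq j\leq v-g$. If a complex function on the $g$-subsets of a set with $v$ elements has sum zero over the $g$-subsets of every $j$-subset, then it is zero.

\emph{Rado's theorem} \cite{R42}. Let $W,P_1,\dots,P_u$ be subspaces of a finite dimensional vector space. For general $v_i\in P_i$,
\begin{equation}\label{rado}
\dim\big(W+\langle v_1,\dots,v_u\rangle\big)=\min_{X\subset\{1,\dots,u\}}\Big(\dim\big(W+\textstyle\sum_{i\in X}P_i\big)+u-|X|\Big).
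\end{equation}

\section{Some lemmas about linear matrices on a quadric}

In \S\S1--2 we have $n=4$ and all matrices have linear entries. We write $s_k$ for $s(A)$. Let $B$ be the $2\times2$ matrix whose entries are the four variables, let $Q=\det B$, and let $\Sigma=\PP^1\times\PP^1$ be the quadric $Q=0$. Put $S=R/(Q)$, so that $S_k=H^0(\cO_\Sigma(k,k))$ has dimension $(k+1)^2$.

\begin{lem}\label{coker}
Let $C\subset\Sigma$ be a smooth curve of type $(\lambda,\lambda)$. A general line bundle $\cL$ of degree $\lambda^2-\lambda$ on $C$ is the cokernel of a matrix $M:\cO_\Sigma(-1,-1)^\lambda\to\cO_\Sigma^\lambda$.
\end{lem}
\begin{proof}
The argument is the analogue of the one for plane curves in \cite{B00}. The genus of $C$ is $g=(\lambda-1)^2$. For a line $\ell\subset\Sigma$, the bundle $\cL(-\ell)$ is general of degree $g-1$, so it has no cohomology. Hence $H^0(\cL)\cong H^0(\cL|_\ell)\cong\CC^\lambda$, and $\cO_\Sigma^\lambda\to\cL$ is onto. Its kernel is locally free and has no cohomology on any $\ell$. The twist of the kernel by $(1,1)$ is therefore trivial on the lines of both rulings, hence trivial.
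\end{proof}

Let $M$ be a $\lambda\times\lambda$ matrix, $b$ a row of sections of $\cO_\Sigma(1,2)$, and $c$ a column of sections of $\cO_\Sigma(2,1)$. Define $E(M,b,c)\subset S_{\lambda+2}$ as the span of
$$\det M\cdot S_2,\qquad b'\adj(M)\,c,\qquad b\adj(M)\,c',$$
where $b'$ and $c'$ run over all such rows and columns.

Suppose that $\det M$ cuts a smooth curve $C$ on $\Sigma$; by the Lemma, this holds for general $M$. Then $\cA=(\coker M)(2,1)$ and $\cB=(\coker M^t)(1,2)$ are line bundles on $C$, and $\adj M$ identifies $\cA\otimes\cB$ with $\cO_C(\lambda+2)$. By their resolutions, both bundles are globally generated and have $4\lambda$ independent sections, all induced by columns and rows as above. So
\begin{equation}\label{EC}
E(M,b,c)/(\det M\cdot S_2)=b\,H^0(\cA)+c\,H^0(\cB).
\end{equation}
This space has dimension $8\lambda-1$ when $b,c$ are general, and $4\lambda$ when one of them is general and the other is zero.

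\begin{prop}\label{transv}
Let $k=\lambda+2\geq5$, and let $W\subset S_k$ be any subspace, of codimension $w$. For general $(M,b,c)$, the space $W+E(M,b,c)$ has codimension at most $\max\{0,w-8(k-1)\}$.
\end{prop}
\begin{proof}
It suffices to find one such triple. For $0\neq u\in S_2$ the space $uS_\lambda$ has codimension $4k$ in $S_k$. So $uF\in W$ imposes at least $w-4k$ conditions on $F\in S_\lambda$. Let $u$ move in a fixed subspace of $S_2$ of dimension $\min\{9,\max\{0,w-4k\}\}$. Counting parameters, we see that $W+FS_2$ has codimension at most $\max\{w-9,4k\}$ for general $F$.

Let $C$ be the smooth curve $F=0$, of genus $g=(\lambda-1)^2$. Then $H^0(\cO_C(k))=S_k/FS_2$ has dimension $g+8k-17$, and $4k\leq8k-17$. Enlarging or shrinking the image of $W$, we are reduced to the following claim: \emph{every subspace $W'\subset H^0(\cO_C(k))$ of dimension $g$ has a complement of the form \eqref{EC}.}

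Choose bases $w_i$ of $W'$ and $\omega_j$ of $H^0(K_C)$. Let $J_0$ be a set of $g$ general points of $C$. The bundle $\cO_C(k)(-J_0)$ is general of degree greater than $g$, so it has no base points. Hence some section $h$ of $\cO_C(k)$ has a reduced divisor $Z\supset J_0$, with $|Z|=2\lambda k$. For $Y\subset Z$ put
$$D(Y)=\det\Big(\sum_{p\in Y}\Res_p\frac{w_i\,\omega_j}{h}\Big)_{i,j}.$$
Each point contributes a matrix of rank at most one. By the Cauchy--Binet formula, $D(Y)$ is the sum of the $D(J)$ over the $g$-subsets $J$ of $Y$, and $D(J_0)\neq0$. By Gottlieb's theorem there is a partition $Z=Z_1\cup Z_2$ with $|Z_1|=|Z_2|=\lambda k$ and $D(Z_1)\neq0$.

Put $\cA=\cO_C(Z_1)$ and $\cB=\cO_C(Z_2)$, and write $h=bc$, where $c$ and $b$ have divisors $Z_1$ and $Z_2$. Consider the Koszul sequence
$$0\to\cO_C\to\cA\oplus\cB\to\cO_C(k)\to0 .$$
Its connecting map $H^0(\cO_C(k))\to H^0(K_C)^*$ is given, up to sign, by the sum of residues over $Z_1$. So it is bijective on $W'$. It follows that $bH^0(\cA)+cH^0(\cB)$ is a complement of $W'$. Since $H^1(\cO_C(k))=0$, it also follows that $H^1(\cA)=H^1(\cB)=0$.

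The sections therefore deform with the bundles, and the complement property persists for general $\cA$ of degree $\lambda k$, with $\cB=\cO_C(k)\otimes\cA^{-1}$. Now apply Lemma \ref{coker} to $\cA(-2,-1)$.
\end{proof}

In the induction, one of the matrices will acquire more and more zero entries. We need some notation to keep track of them.

\begin{nota}
A \emph{shape} $\cP$ is a preorder $\preceq$ on a set of $k$ indices. A matrix $M$ has shape $\cP$ if $M_{ij}=0$ whenever $i\not\preceq j$. The \emph{classes} of $\cP$ are those of the equivalence $i\preceq j\preceq i$. Let $\lambda_1,\lambda_2,\dots$ be their sizes, let $\iota(\cP)$ be the number of incomparable unordered pairs, and put
$$\gamma(\cP)=\sum(\lambda_i-1)^2-2\iota(\cP),\qquad \Delta(\cP)=(k+1)^2+\gamma(\cP).$$
Equivalently, $\Delta(\cP)=1+\#\{\text{classes}\}+2\,\#\{(i,j):i\preceq j\}$.

A \emph{reduction} of $\cP$ is a shape $\cP'$ on $k-2$ indices obtained as follows. Remove two equivalent indices, called the \emph{pivot} $\pi$. Then delete some relations $j\preceq i$ for which $j\preceq\pi\preceq i$, never deleting both $j\preceq i$ and $i\preceq j$.

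We call $\cP$ \emph{$q$-good} if $T(M_0)+\dots+T(M_q)=R_k$ when $M_0$ is general of shape $\cP$ and $M_1,\dots,M_q$ are general. This implies $s_k\leq q+1$.
\end{nota}

\begin{lem}\label{step}
A shape $\cP$ on $k\geq5$ indices is $q$-good in each of these cases.
\begin{enumerate}
\item[(a)] It has a $q$-good reduction $\cP'$ with $\gamma(\cP)-\gamma(\cP')\geq(k-1)(k-1-8q)$.
\item[(b)] It is a partial order, $s_{k-2}\leq q$, and $-\gamma(\cP)\leq8q(k-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider families
$$M_\epsilon=\begin{pmatrix}B&\epsilon G\\ H&M'\end{pmatrix},$$
with $M'$ of size $k-2$. We have
\begin{equation}\label{expand}
\det M_\epsilon=Q\det M'-\epsilon\,\tr\big(\adj(B)\,G\adj(M')\,H\big)+O(\epsilon^2).
\end{equation}
On $\Sigma$, the matrix $\adj B$ is the product of a column which is a basis of $H^0(\cO_\Sigma(1,0))$ and a row which is a basis of $H^0(\cO_\Sigma(0,1))$. So the trace in \eqref{expand} restricts to $b\adj(M')c$, where $G$ and $H$ give an arbitrary row $b$ and an arbitrary column $c$ as above.

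Differentiating \eqref{expand} with respect to $M'$, we see that $Q\,T(M')$ consists of limit vectors. Differentiating with respect to $B$, $G$, $H$, and dividing by $\epsilon$ in the last two cases, we get limit vectors whose images in $S_k$ span $E(M',b,c)$.

Use such families for $M_1,\dots,M_q$, and in case (a) also for $M_0$, with $M_0'$ general of shape $\cP'$. By hypothesis the spaces $Q\,T(M')$ span $QR_{k-2}$. Apply Proposition \ref{transv} $q$ times. It remains to show that the limit vectors of $M_0$ span a subspace of $S_k$ of dimension at least $(k+1)^2-8q(k-1)$. For this it is enough to reach dimension $\Delta(\cP)-\Delta(\cP')$ in case (a), and $\Delta(\cP)$ in case (b).

(a) Put $B$ in the rows and columns of the pivot. The shape $\cP$ allows $b_i$ to be arbitrary when $\pi\preceq i$, and $c_j$ to be arbitrary when $j\preceq\pi$; set the other entries equal to zero. If $j\preceq i$ is a deleted relation, the cofactor of the $(i,j)$ entry of $M'$ vanishes. Differentiating \eqref{expand} with respect to this entry and dividing by $\epsilon$, we get further limit vectors, with images
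$$\det M'\cdot(bM'^{-1})_i\cdot\ell\cdot(M'^{-1}c)_j,\qquad \ell\in R_1 .$$
By semicontinuity we may estimate the dimension when $M'$ is block diagonal, with a general block $M_K$ for each class $K$ of $\cP'$. Let $F_K=\det M_K$, let $C_K\subset\Sigma$ be its curve, and let $F=\prod F_K$. Our vectors are then of three kinds.
\begin{itemize}
\item The space $FS_2$, of dimension $9$.
\item For each class $K$, the space $(F/F_K)E(M_K,b_K,c_K)$. Its restriction to $C_K$ has dimension $8|K|-1$ if $K\preceq\pi\preceq K$, and $4|K|$ if exactly one of these two relations holds.
\item For each pair of classes $I,J$ whose relations $J\preceq I$ were deleted, the forms
$$(F/F_IF_J)\,b_I\adj(M_I)\,L\adj(M_J)\,c_J,$$
with $L$ any linear matrix. They take arbitrary values at the $2|I||J|$ points of $C_I\cap C_J$. Indeed this is an open condition, and it is clear when $M_I$ and $M_J$ are diagonal.
\end{itemize}
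Restricting first to the sets $C_I\cap C_J$ and then to the curves $C_K$, we see that these contributions add up. Let $x$ and $y$ count the remaining indices with $j\preceq\pi$ and with $\pi\preceq i$. Let $z$ be the number of classes of $\cP'$ contained in the class of $\pi$, and let $\nu$ be the number of deleted relations. No other class of $\cP$ is split, so the total is
$$9+4x+4y-z+2\nu=(1-z)+2(4+2x+2y+\nu)=\Delta(\cP)-\Delta(\cP').$$

(b) For $M_0$ take $\mathrm{diag}(l_1,\dots,l_k)+\epsilon(m_{ij})$, where the $l_i$ are general, $m_{ij}$ is general for $i\prec j$, and $m_{ij}=0$ otherwise. With $F=\prod l_i$, we get the limit vectors $R_1F/l_i$, and $R_1m_{ij}F/(l_il_j)$ for $i\prec j$. As before, $F$ contributes $1$, each conic $l_i=0$ contributes $3$, and each pair $i\prec j$ contributes $2$. The total is $\Delta(\cP)$.
\end{proof}

\section{The proof for linear matrices in four variables}

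\begin{thm}\label{four}
We have $s_k=1$ for $k\leq3$, $s_4=s_5=2$, and $s_k=\lceil(k+7)/12\rceil$ for $k\geq6$. In all cases $s_k$ is the ceiling of \eqref{ratio}.
\end{thm}
\begin{proof}
For $k\leq3$ we have $N=r_k$. The ratio \eqref{ratio} exceeds $1$ for $k\geq4$, and it always exceeds $(k+6)/12$. So it suffices to prove that $s_k\leq2$ for $4\leq k\leq17$, and that $s_k\leq q+1$ for $q\geq2$ and $12q-6\leq k\leq12q+5$.

\smallskip
\emph{The case $q=1$.} In the table, $K_m$ is a class with $m$ elements, the $K_m$ are nested, and $L$ is a class with three elements. We take $u,v\in K_{12}$, $x,y\in K_6$ and $z\in L$.
$$
\begin{array}{r|l|r|r}
k&\text{classes and generating relations of }\cP&\gamma(\cP)&\gamma(\cP\setminus x)\\ \hline
17&K_{17}&256&225\\
15&K_{12}\prec L&125&104\\
13&K_8\prec L,\quad K_8\prec u\prec v&41&28\\
11&K_6\prec L,\quad u\prec v&-7&-12\\
9&x\prec K_2\prec L,\quad K_2\prec y,\quad u\prec v&-29&-25\\
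7&L,\quad x,\quad y,\quad u\prec v&-30&-18\\
5&z,\quad x,\quad y,\quad u\prec v&-18&-10
\end{array}
$$
Each shape is a reduction of the one above it. The pivot lies in $K_m$, except at the last step, where it is $L\setminus z$. Deleting the index $x$ throughout gives a second chain of reductions, on $16,14,\dots,4$ indices.

Lemma \ref{step}(a) requires $\gamma$ to drop by at least $128,84,48,20,0,-12$ in the first chain, and by at least $105,65,33,9,-7,-15$ in the second. The table shows that it does. The shape on $5$ indices is $1$-good by Lemma \ref{step}(b). The shape on $4$ indices is $1$-good as well: $T(M_1)$ is a hyperplane in $R_4$, and it cannot contain all the $GL_4$-translates of $T(M_0)\neq0$. Thus all fourteen shapes are $1$-good.

\smallskip
\emph{The case $q\geq2$, $k$ odd.} We construct successive reductions $\cP_0,\dots,\cP_5$, with $\cP_j$ on $12q+5-2j$ indices, such that the numbers $\gamma_j=\gamma(\cP_j)$ satisfy
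\begin{equation}\label{need}
\gamma_j-\gamma_{j+1}\geq\eta_j:=(12q+4-2j)(4q+4-2j),\qquad -\gamma_5\leq96q^2-48q .
\end{equation}
The shape $\cP_5$ will be a partial order, and $s_{12q-7}\leq q$ by induction. So Lemma \ref{step} will show that every $\cP_j$ is $q$-good.

Put $m_0=12q+5$. For $j=1,2$, let $m_j$ be the largest integer with $(m_j-1)^2\leq(m_{j-1}-1)^2-\eta_{j-1}$. The shapes $\cP_0,\cP_1,\cP_2$ will have no incomparable pairs and only one non-trivial class, of size $m_j$. Thus $\gamma_j=(m_j-1)^2$, and \eqref{need} holds for $j=0,1$. Note that $m_{j}\leq m_{j-1}-2$, because $\eta_{j-1}>2m_{j-1}$.

We have $\gamma_0-\eta_0=96q^2+32q$ and $\gamma_0-\eta_0-\eta_1=48q^2-4$. Rounding down to a square loses at most twice the square root. Hence
$$48q^2-34q-8\leq\gamma_2\leq48q^2-4 .$$
Put $\nu=\lceil(48q^2+2-\gamma_2)/2\rceil$, so that $\nu\leq17q+5$. We claim that
\begin{equation}\label{bounds}
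6q+2\leq m_2\leq7q,\qquad \nu\leq(2q+3)(2q-1),\qquad \nu\leq20q-4 .
\end{equation}
For $q\geq4$ this follows from the estimates just given, which yield $36q^2<\gamma_2<49q^2$. For $q=2$ and $q=3$, the triple $(m_1,m_2,\nu)$ is $(22,14,13)$ and $(31,20,37)$ respectively.

Start from the preorder
$$X_1\prec X_2\prec\pi\prec X_3\prec\pi'\prec X_4$$
on $12q-1$ indices. Here $\pi,\pi'$ are classes with two elements, and $X_1,X_2,X_3,X_4$ are chains with $2q+3$, $2q-1$, $4q-3$, $4q-4$ elements.

To get $\cP_2$, merge $X_2,\pi,X_3,\pi'$ and the first $m_2-6q-2$ elements of $X_4$ into one class, and add two new indices to it. To get $\cP_1$, merge $m_1-m_2-2$ further neighbouring indices into that class, and again add two new ones. The shape $\cP_0$ is a single class.

To get $\cP_3$, delete from the displayed preorder $\nu$ of the relations from $X_1$ to $X_2$, those between the closest elements first. This is possible by \eqref{bounds}, and it preserves transitivity. Then $\cP_3$ is a reduction of $\cP_2$. Moreover $\gamma_3=2-2\nu$, so $\gamma_2-\gamma_3\geq48q^2=\eta_2$.

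To get $\cP_4$, use the pivot $\pi$, and delete all the relations from $X_1\cup X_2$ to $X_3$ and from $X_2$ to $\pi'\cup X_4$. Then $\iota(\cP_4)=\nu+24q^2-12q-4$, so
$$\gamma_3-\gamma_4=48q^2-24q-7\geq48q^2-32q+4=\eta_3 .$$

To get $\cP_5$, use the pivot $\pi'$, and delete all the relations from $X_1\cup X_3$ to $X_4$, except those from the first element of $X_1$ to the last $4q-6$ elements of $X_4$. Then $\iota(\cP_5)=\nu+48q^2-44q+4$, so
$$\gamma_4-\gamma_5=48q^2-64q+17=\eta_4+1 .$$
Finally, $-\gamma_5=2\iota(\cP_5)\leq96q^2-48q$ because $\nu\leq20q-4$. This proves \eqref{need}.

\smallskip
\emph{The case $q\geq2$, $k$ even.} Delete one index of $X_3$ from all the $\cP_j$. The five differences $\gamma_j-\gamma_{j+1}$ decrease by
$$2(m_0-m_1),\quad2(m_1-m_2),\quad2m_2-3,\quad8q+4,\quad8q-8 .$$
The differences required by Lemma \ref{step}(a) decrease by $16q+7-4j$, for $j=0,\dots,4$. These numbers are at least as large, since $m_0-m_2\leq6q+3$ and $m_2\leq7q$. The number $-\gamma_5$ decreases by $16q-4$, while the bound in Lemma \ref{step}(b) decreases by $8q$. Since $s_{12q-8}\leq q$ by induction, the new shapes are $q$-good too.
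\end{proof}

\section{Some lemmas about limits of tangent spaces}

From now on $n\geq4$ is arbitrary, $k\geq2$, and the entries of $A$ lie between $1$ and $a$. The constants implied by $O(\,\cdot\,)$ depend only on $n$. Put
$$\kappa=d/a\in[1,k],\qquad \theta=\frac{3n-5}{(n-1)^2}\leq\frac79 .$$
Let $o=(1:0:\dots:0)$, and choose general forms $f_i$ of degree $a_{ii}$. With $f_I=\prod_{i\in I}f_i$, define the spaces of rational functions
$$U^i_\ell(e)=\sum_{I\subset\{1,\dots,i\},\ |I|\leq\ell}R_{e+\deg f_I}/f_I,\qquad \ell=0,1,2 .$$
The next proof differentiates with respect to parameters, a device familiar from \cite{EKL95}.

\begin{lem}\label{mult}
We have $\dim U_2^k(2a)=O(a^{n-1}\kappa^2)$. Every non-zero element of $U^k_2(2a)$ vanishes at $o$ to order $O(a\kappa^\theta)$.
\end{lem}
\begin{proof}
Let $\mu_\ell(e)$ be the largest order at $o$ of a non-zero element of $U_\ell^k(e)$. It increases with $e$, and $\mu_0(e)=e$. We claim that, for $\ell=1,2$,
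\begin{equation}\label{rec}
r_b>\dim U^k_\ell(e)\quad\Longrightarrow\quad\mu_\ell(e)\leq\mu_{\ell-1}(e+b+2a).
\end{equation}

Put $\mu=\mu_\ell(e)$. Let $i$ be minimal such that $U^i_\ell(e)$ has a non-zero element of order $\mu$. If $i=0$ the claim is clear. Otherwise put $\alpha=a_{ii}$, $W=U_\ell^{i-1}(e)$ and $H=U_{\ell-1}^{i-1}(e+\alpha)$. Fix $f_1,\dots,f_{i-1}$, and let $f=f_i$ move in a small open subset of $R_\alpha$. We can choose $w(f)\in W$ and $h(f)\in H$, holomorphic in $f$, so that $w+h/f$ is non-zero of order $\mu$.

The function $h$ does not vanish identically on the irreducible hypersurface $f=0$. To see this, note that $f_1\cdots f_{i-1}H$ is a graded piece of the ideal generated by the products of all but at most $\ell-1$ of $f_1,\dots,f_{i-1}$. This ideal is principal or, by Hilbert--Burch, perfect of codimension two. So the general form $f$ is a non-zero-divisor modulo it. If $h$ vanished on $f=0$, we would get $h/f\in W$, against the minimality of $i$.

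Put $\nu=\lceil b/\alpha\rceil$. Let $D$ be the span of the derivatives of $h/f$, of order at most $\nu$, with respect to the coefficients of $f$. The derivative in the directions $g_1,\dots,g_j\in R_\alpha$ equals
$$(-1)^jj!\,h\,g_1\cdots g_j/f^{j+1}$$
plus terms with a pole of lower order along $f=0$. Therefore
$$\dim D\geq\sum_{j=0}^\nu\dim(R/(f))_{\alpha j}=r_{\alpha\nu}>\dim W .$$
All the derivatives of $w+h/f$ have order at least $\mu$ at $o$. So every element of $D$ agrees with an element of $W$ up to terms of order at least $\mu$. Hence some non-zero element of $D$ has order at least $\mu$. Multiplied by $f^{\nu+1}$, it lies in $U_{\ell-1}^{i-1}(e+\alpha+\alpha\nu)$. This proves \eqref{rec}.

For $e\geq a$, filtering by $|I|$ gives
$$\dim U_\ell^k(e)\leq\sum_{|I|\leq\ell}\dim\big(R/(f_i:i\in I)\big)_{e+\deg f_I}=O\Big(\sum_{j\leq\ell}d^je^{n-1-j}\Big).$$
This proves the first statement. By \eqref{rec} we get $\mu_2(2a)\leq\mu_1(e_1)$ with $e_1=O(a\kappa^{2/(n-1)})$. Then $\dim U_1^k(e_1)=O(d\,e_1^{n-2})=O\big((a\kappa^\theta)^{n-1}\big)$. A second use of \eqref{rec} gives $\mu_1(e_1)=O(a\kappa^\theta)$.
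\end{proof}

\begin{prop}\label{limit}
Put $h_{ij}=\dim(R/(f_i,f_j))_{a_{ij}}$, including the case $i=j$, and put $p=\binom{k-2}2$. Then
$$N=\sum_{i,j}h_{ij}-k+2 .$$
Moreover there is a subspace $H=T'\oplus P_1\oplus\dots\oplus P_p$ of $R_d$, with $\dim T'=N-p$ and $\dim P_i=2$, such that:
\begin{enumerate}
\item[(a)] $T'+\langle v_1,\dots,v_p\rangle$ is a limit space for general $v_i\in P_i$;
\item[(b)] $\dim H=O(a^{n-1}\kappa^2)$, and the non-zero elements of $H$ have multiplicity $O(a\kappa^\theta)$ at $o$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D=\mathrm{diag}(f_1,\dots,f_k)$. Let $\mathcal S$ be the space of matrices whose $(i,j)$ entry lies in a fixed complement of $(f_i,f_j)_{a_{ij}}$ in $R_{a_{ij}}$. Consider the map
$$(X,M,Y)\mapsto X(D+M)Y,\qquad M\in\mathcal S,$$
where $\deg X_{ij}=a_{ij}-a_{jj}$ and $\deg Y_{ij}=a_{ij}-a_{ii}$. Its differential at $(I,0,I)$ is onto, and $\det X$, $\det Y$ are constants. So a general determinant is a scalar multiple of some $\det(D+M)$. Conjugation by constant diagonal matrices preserves $D+\mathcal S$ and the determinant, and its general orbits have dimension $k-1$. Hence $N\leq\sum h_{ij}-k+2$.

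For $i\neq j$ choose general forms $g_{ij}$ of degree $a_{ij}$ and non-zero scalars $\lambda_{ij}$. Let $M_\epsilon$ have diagonal $D$. Its other entries are $\epsilon^2g_{ij}$ if $\min\{i,j\}\leq2$, and $\epsilon^3\lambda_{ij}g_{ij}$ otherwise. Put
$$F=\prod f_i,\qquad c_{ijm}=g_{ij}g_{jm}g_{mi}\,F/(f_if_jf_m),\qquad v_{ij}=c_{ij1}+c_{ij2}.$$
The leading terms of the cofactors give the limit vectors
\begin{equation}\label{vec1}
R_{a_{ii}}\,F/f_i,\qquad R_{a_{ij}}\,g_{ji}F/(f_if_j)\quad(i\neq j).
\end{equation}
Now multiply the $(i,j)$ entry by $t$ and the $(j,i)$ entry by $t^{-1}$, and differentiate at $t=1$. In the expansion of the determinant, the terms containing the transposition $(ij)$ do not move. The leading terms therefore come from $3$-cycles, and they give the limit vectors
\begin{equation}\label{vec2}
c_{2j1}-c_{j21}\quad(j\geq3),\qquad\lambda_{ij}v_{ij}-\lambda_{ji}v_{ji}\quad(3\leq i<j).
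\end{equation}
Let $T'$ be spanned by \eqref{vec1} and by the first family in \eqref{vec2}. As the $P$'s take the $p$ spaces $\langle v_{ij},v_{ji}\rangle$, for $3\leq i<j$.

Since $n\geq4$, for each triple there is a point at which $f_i,f_j,f_m$ vanish and no other $f$ does. The forms \eqref{vec1} vanish at all these points. The triple $\{1,2,j\}$ detects only $c_{2j1}-c_{j21}$. The triples $\{1,i,j\}$ and $\{2,i,j\}$ detect only $v_{ij}$ and $v_{ji}$, and they separate them because the $g$'s are general. So these $k-2+2p$ forms are independent modulo \eqref{vec1}.

Modulo $(f_i,f_j)$, the only forms in \eqref{vec1} that survive are those belonging to $(i,j)$ and $(j,i)$. Since $g_{ij},g_{ji}$ is a regular sequence in $R/(f_i,f_j)$, they span a space of dimension $h_{ij}+h_{ji}-1$. The forms $R_{a_{ii}}F/f_i$ span a further $1+\sum h_{ii}$ dimensions. Altogether
$$\dim T'+p\geq1+\sum_{i,j}h_{ij}-\binom k2+(k-2)+p=\sum_{i,j}h_{ij}-k+2 .$$
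A limit space has dimension at most $N$, so equality holds throughout. This proves the formula for $N$, and (a).

Finally, $H\subset f_3\cdots f_k\cdot U_2^k(a_{11}+a_{22})$, so (b) follows from Lemma \ref{mult}.
\end{proof}

We now estimate sums of translates. Part (b) below is a quantitative form of a standard Horace argument; compare \cite{H85,AH00}.

\begin{lem}\label{approx}
Let $1\leq m\leq d$. Let $H_1,\dots,H_s\subset R_d$ be subspaces whose non-zero elements have multiplicity at most $m$ at $o$, and put $\delta=\sum\dim H_t$. For general $\sigma_t\in GL_n$:
\begin{enumerate}
\item[(a)] $\dim\sum\sigma_tH_t\geq\min\{\delta,r_{d-m}\}$;
\item[(b)] $\sum\sigma_tH_t=R_d$ if $\delta\geq r_{d+2(n-2)m}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may replace $H_t$ by any point in the closure of its orbit. Taking the terms of lowest order at $o$, we may assume that $H_t\subset x_0^{d-m}R_m$. Next take a fixed point of the Borel subgroup which sends each $x_j$ into $\langle x_0,\dots,x_j\rangle$. Then $H_t$ is spanned by monomials $x_0^{d-|\alpha|}x^\alpha$ with $\alpha\in Y_t$. Here $Y_t\subset\mathbb N^{n-1}$ is a \emph{diagram}: it is closed under lowering coordinates, and its elements satisfy $|\alpha|\leq m$.

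Identify $R_d^*$ with the polynomials $\phi(y)$ of degree at most $d$ on $\CC^{n-1}$, by evaluating on $(x_0+\sum y_jx_j)^d$. Substitute $x_0+\sum y_jx_j$ for $x_0$ in $H_t$. The annihilator of this translate is defined by $\partial^\alpha\phi(y)=0$ for $\alpha\in Y_t$. These conditions define a monomial scheme of length $|Y_t|$ at the point $y$.

(a) Adding the spaces one at a time, it suffices to prove the following. If a space $\Phi$ of polynomials has codimension less than $r_{d-m}$, then at a general point the functionals $\partial^\alpha$, $|\alpha|\leq m$, are independent on $\Phi$.

If they are not, then $\Phi$ is killed by a non-zero differential operator $\mathcal D$ with polynomial coefficients, of some order $m'\leq m$. Choose an affine linear function $\ell$ such that the principal symbol of $\mathcal D$, evaluated on $d\ell$, is not divisible by $\ell$. If $\phi$ vanishes along $\ell=0$ to order exactly $j\geq m'$, then $\mathcal D\phi$ vanishes there to order exactly $j-m'$. So $\Phi$ contains no non-zero multiple of $\ell^m$. Its codimension is then at least $r_{d-m}$, a contradiction.

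(b) Put $\beta_\rho(e)=\binom{e+2(\rho-1)m+\rho}{\rho}$. We prove by induction on $\rho$ that no non-zero polynomial of degree at most $e$ on $\CC^\rho$ vanishes on diagrams of total length at least $\beta_\rho(e)$, placed at general points. For $\rho=1$ this is clear.

For $\rho>1$ we work in stages $j=e,e-1,\dots,0$. At stage $j$, move further diagrams to general points of the hyperplane $y_\rho=0$, one at a time, until the total length $\tau_j$ of the traces on the hyperplane is at least $\beta_{\rho-1}(j)$. By induction, a polynomial of degree at most $j$ vanishing on the configuration is divisible by $y_\rho$. Divide by $y_\rho$, and remove the bottom slice from each diagram on the hyperplane. If we never run out of diagrams, the claim follows by semicontinuity.

Suppose that we do run out. Go on removing slices until stage $-m$, so that the total length of all the diagrams is $\sum_{j=-m}^e\tau_j$. A diagram has at most $m+1$ slices, and their lengths are non-increasing. So if $\tau_j>0$, the last diagram to have been moved was moved at a stage $j'$ with $j\leq j'\leq j+m$, and
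$$\tau_j\leq\tau_{j'}\leq\beta_{\rho-1}(j')-1+\tbinom{m+\rho-1}{\rho-1}\leq\beta_{\rho-1}(j'+m)\leq\beta_{\rho-1}(j+2m).$$
Summing over $j$, we find that the total length is less than $\beta_\rho(e)$, a contradiction.
\end{proof}

The last lemma is the stationarity principle of \cite{BC23}, which extends \cite{N17}. We recall its proof.

\begin{lem}\label{stat}
Let $H\subset R_d$ have dimension $h\geq1$. The sum $W_s$ of $s$ general translates of $H$ is direct if $s\leq r_d/h-h$, and it equals $R_d$ if $s\geq r_d/h+h$.
\end{lem}
\begin{proof}
Put $\alpha_s=\dim(W_s\cap H)$, and suppose that $\alpha_s=\alpha_{s+1}>0$. Then $W_s\cap H=W_{s+1}\cap H$ does not change when one translate is replaced by another general one. So it lies in every general $W_s$, and $W_s=R_d$ because $R_d$ is irreducible. Hence, if $j$ is the first index with $\alpha_j>0$, then $W_j$ is direct and $W_{j+h-1}=R_d$. This gives $r_d/h-h<j\leq r_d/h$.
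\end{proof}

\section{Extension to all degree matrices and any number of variables}

\begin{proof}[Proof of part (2) of the Main Theorem]
Suppose that $A$ has a zero entry and $k\geq2$. In a general matrix the corresponding entry is a non-zero constant. Passing to the Schur complement, we see that deleting its row and column from $A$ does not change $V(A)$. The case $k=1$ is trivial, so we may assume that $k\geq2$ and that the entries are positive.

Take $H$ as in Proposition \ref{limit}. Choose $m$ bounding the multiplicities at $o$ of its non-zero elements, with $1\leq m\leq d$ and $m/d=O(\kappa^{\theta-1})$. Put $r_-=r_{d-m}$ and $r_+=r_{d+2(n-2)m}$. Since $H$ injects into the space of $m$-jets at $o$, we have $N\leq r_m$. Therefore
\begin{equation}\label{err}
r_+-r_-+N=O(m/d)\,r_d=O(\kappa^{\theta-1})\,r_d .
\end{equation}
Apply Lemma \ref{approx}(b) to a limit space of dimension $N$ contained in $H$. By Remark \ref{semi} we get $s(A)\leq\lceil r_+/N\rceil$. The result follows from \eqref{err}, because $1-\theta\geq2/9$.
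\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
It suffices to treat $s=\lfloor r_d/N\rfloor$ and $s=\lceil r_d/N\rceil$. Indeed, a direct sum stays direct when summands are removed, and a sum equal to $R_d$ stays so when summands are added. By Remark \ref{semi}, we must find $s$ limit spaces whose sum has dimension at least $\min\{sN,r_d\}$.

\smallskip
\emph{Assume first that $k\geq c_na^{n+10}$.} Keep the notation above and fix general $\sigma_1,\dots,\sigma_s\in GL_n$. Take the limit spaces $\sigma_t(T'+\langle v_1^t,\dots,v_p^t\rangle)$, with all the $v_i^t\in P_i$ general. We compute the dimension of their sum by \eqref{rado}, with $u=sp$. A term of the minimum with $|X|=x$ has the form
$$\dim\sum\sigma_tH_t+sp-x,\qquad\text{where } T'\subset H_t\subset H,\quad \delta=\sum\dim H_t=s(N-p)+2x .$$
We apply Lemma \ref{approx}. If $\delta\leq r_-$, the term is $sN+x$. If $\delta\geq r_+$, it is at least $r_d$. In the remaining case $sp-x=(s(N+p)-\delta)/2$, so the term is at least
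$$r_-+\frac{s(N+p)-r_+}2\ \geq\ r_-+\frac{r_d-r_+}{2}-N+\frac{p}{2N}\,r_d .$$
Here we used $s\geq r_d/N-1$ and $p\leq N$. By \eqref{err}, the right hand side is at least $r_d$ as soon as $p/N$ exceeds a large enough constant times $\kappa^{\theta-1}$.

Now $p\geq k^2/16$, $N=O(a^{n-1}\kappa^2)$ and $\kappa\leq k$. So it is enough that $k^{1-\theta}$ exceed a large constant times $a^{n-1}$. This holds for a suitable $c_n$, because
$$\frac{n-1}{1-\theta}=\frac{(n-1)^3}{(n-2)(n-3)}\leq n+10\qquad(n\geq4).$$

\smallskip
\emph{Assume now that $r_d\geq N(N+1)(N+2)$.} Since $k\geq4$, we have $p\geq1$. Fix general $v_2,\dots,v_p$, and put
$$H^-=T'+\langle v_2,\dots,v_p\rangle,\qquad H^+=H^-+P_1 .$$
These spaces have dimensions $N-1$ and $N+1$, and $H^-+\langle v\rangle$ is a limit space for general $v\in P_1$. The hypothesis gives
$$\frac{r_d}{N+1}+N+1\leq s\leq\frac{r_d}{N-1}-(N-1).$$
By Lemma \ref{stat}, the sum $\sum\sigma_tH^-$ is direct and $\sum\sigma_tH^+=R_d$.

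Apply \eqref{rado} to $W=\sum\sigma_tH^-$ and the $s$ spaces $\sigma_tP_1$. The function of $X$ to be minimized is submodular. Since the $\sigma_t$ are general, it depends only on $|X|$, so it is a concave function of $|X|$. Its minimum is therefore attained at $|X|=0$ or at $|X|=s$, where its values are $sN$ and $r_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Here $a=1$ and $N(N+1)(N+2)\leq n^3k^6$. For fixed $n$, the first condition in part (3) holds for all large $k$. For fixed $k\geq4$, the second holds for all large $n$, since $r_k$ grows like $n^k$. Finally, if $n,k\geq11$, then $r_k\geq\binom{n+k-1}{10}$, while $n^3k^6\leq(n+k)^9$. So in this range the second condition fails only finitely often.
\end{proof}

\section{Examples and open questions}

\begin{ex}
If all the entries of $A$ equal $a\geq1$, Proposition \ref{limit} gives $N=k^2(r_a-2)+2$. In four variables and for large $k$, the exact value of $s(A)$ is therefore about $k/6$ when $a=2$, and about $k/4$ when $a=3$.

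Large entries do not force $s(A)=k$ in four variables, unless they are also balanced. Let half of the rows of $A$ be constant equal to $b$, and the other half constant equal to $3b$. As $k,b\to\infty$ we have $N\sim2k^2b^3$ and $r_d\sim\frac43k^3b^3$. By part (2), $s(A)\sim2k/3$.
\end{ex}

\begin{ex}
The equality $s(A)=\lceil r_d/N\rceil$ does not hold for every $A$. Let $A$ have rows $(d-1,d-1)$ and $(1,1)$. A sum of $s$ determinants lies in an ideal generated by $2s$ linear forms. For large $d$ a general hypersurface contains no line, so $s(A)\geq(n-1)/2$, whereas $r_d/N\to1$. Thus the factor in part (2) cannot be dropped, and $c_n$ must grow with $n$.
\end{ex}

\begin{rem}
We have not classified all the defective varieties $V(A)$, and we have not made $c_n$ explicit. For linear matrices with $n\geq5$, the value of $s(A)$ is left open for $k=3$ and for finitely many further pairs $(n,k)$. (For $k=2$ it is $\lceil n/4\rceil$, by the theory of quadrics.) When $k$ is small and the entries are large, the bound of \cite{CG15} can be better than part (2).
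\end{rem}

\noindent\textbf{Problem.} Is there a constant $c_n'$ such that $V(A)$ is not defective whenever $d\geq c_n'a$?

\smallskip
Part (2) shows that the resulting formula for $s(A)$ is asymptotically correct. The method of part (3) does not reach it, because the number of pencils does not grow with $a$.

\end{document}
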